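\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corl}[equation]{Corollary}
\newtheorem{ques}[equation]{Question}
\renewcommand{\thesubsection}{\arabic{section}.\Alph{subsection}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Rat}{\mathcal{R}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\proj}{\mathrm{proj}}
\newcommand{\acl}{\mathrm{acl}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Sharp Transference for Algebraic Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bernshteyn, Delcourt, and Tserunyan proved that an $r$-almost dense irreducible $t$-uniform hypergraph over an algebraically closed field, pulled back along a generic rational map of degree $d$ in $k$ variables, has no $k$-dimensional definable independent set, provided that $k\geq r+1$ and $d\geq t-1$. We determine, in every characteristic, the exact range of parameters in which this conclusion holds. For $d\neq 2$ the range is $k\geq r$ and $\binom{k+d}{d}>(t-1)(r+1)$; quadratic maps require one more inequality. It follows that for $k\geq 2$ and $d\geq\max\{t-1,3\}$ the known necessary condition on the hypergraph is also sufficient. We also study the dimensions and the irreducibility of the induced hypergraph, and we prove a version for strongly minimal structures in which the generic subset need not be parameterized.
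\end{abstract}

\maketitle

\section{Introduction}

A theorem of extremal combinatorics often survives when its ground set is thinned out at random, and it tends to survive until a simple counting obstruction appears. For instance, Conlon and Gowers \cite{CG} and Schacht \cite{Sch} showed that Szemer\'edi's theorem on $t$-term progressions holds, with high probability, relative to a random subset of $\{1,\ldots,m\}$ of size $Cm^{1-1/(t-1)}$. With any smaller exponent, a typical element of the subset lies in no progression. Such results can be phrased in terms of independent sets in hypergraphs, which is the viewpoint of the containers method \cite{BMS,ST}.

Bernshteyn, Delcourt, and Tserunyan \cite{BDT} found an algebraic counterpart of this phenomenon. Let $\F$ be an algebraically closed field, and regard a definable set $E\subseteq(\F^n)^t$ as a $t$-uniform hypergraph. Dimension plays the part of the logarithm of size. The random subset is replaced by a generic member $f$ of the space $\Rat_d(k,n;q)$ of rational maps $\F^k\rightharpoonup\F^n$ with denominator $q$ and numerators of degree at most $d$, and $E[f]$ denotes the pullback of $E$ along $f$. The counting obstruction is measured by the notion of almost density. (The definitions are recalled in \S\ref{subsec:notation}.)

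\begin{theo}[{\cite[Theorem 2.7]{BDT}}]\label{theo:BDT}
Let $E\subseteq(\F^n)^t$ be irreducible, definable, and $r$-almost dense. Suppose that $k\geq r+1$ and $d\geq t-1$. Then, for generic $f\in\Rat_d(k,n;q)$, the hypergraph $E[f]$ has no definable independent set of dimension $k$. If $E$ is injective, then all the components of $E[f]$ are $r$-almost dense.
\end{theo}

In the other direction, for injective $E$ and $d\geq t-1$, the first conclusion forces $E$ to have a $k$-almost dense component \cite[Proposition 2.6]{BDT}. Thus $(k-1)$-almost density is sufficient and $k$-almost density is necessary. Examples in \cite{BDT} show that neither inequality in Theorem~\ref{theo:BDT} can be weakened for all parameters at once. However, the example with $k=r$ has $d=1$ and $t=2$, while the one with $d=t-2$ has $k=1$. We know of no later improvement, so the following question remains.

\begin{ques}\label{ques}
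For which $k$, $d$, $t$, $r$ does the first conclusion of Theorem~\ref{theo:BDT} hold? When is $k$-almost density both necessary and sufficient?
\end{ques}

We answer both parts completely. For $d\neq2$ and $t\geq2$, the conclusion holds for all $E$ if and only if
\[
k\geq r\qquad\text{and}\qquad\binom{k+d}{d}>(t-1)(r+1),
\]
and for $d=2$ there is one further condition (Corollary~\ref{corl:range}). So the critical dimension $k=r$ is attained, and for fixed $k\geq2$ the required degree grows like $t^{1/k}$ rather than like $t$. The second part is answered by Theorem~\ref{theo:iff}. For $t$-term progressions in $\F^n$, with $\F$ of characteristic zero, it gives the exact threshold $k\geq n(1-1/(t-1))$, in agreement with the finite exponent above. Both results come from our main result, Theorem~\ref{theo:main}, which is optimal by Theorem~\ref{theo:sharp}.

The proof does not use containers. We exhibit a single map $f$ for which a suitable linear section of $E[f]$ has an isolated point, and then count dimensions. In Section~\ref{sec:isolated} we show that it is enough to control $f$ to first order at $t$ points, even in positive characteristic. The extent to which this is possible is governed by the Alexander--Hirschowitz interpolation theorem \cite{AH}, and secant varieties of Veronese varieties supply the matching counterexamples. The argument is completed in Section~\ref{sec:proof}. Section~\ref{sec:sm} treats strongly minimal structures, a direction proposed in \cite[\S6]{BDT}.

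\section{Main definitions and results}

\subsection{Notation and terminology}\label{subsec:notation}

We follow the conventions of \cite{BDT}. The field $\F$ is algebraically closed and of arbitrary characteristic. Definable sets are the constructible ones. Their dimension, irreducibility, and components are read off from their Zariski closures, and irreducible sets are nonempty. We write $[t]=\{1,\ldots,t\}$, and $\proj_S$ is the projection onto the factors indexed by $S\subseteq[t]$. For a tuple $x$ we abbreviate $\proj_Sx$ to $x_S$.

\subsubsection*{Rational maps}
Fix integers $k,d,t\geq1$ and a nonzero polynomial $q$ in $k$ variables. Let $P$ be the space of polynomials of degree at most $d$ in $k$ variables, and put
\[
N=\dim P=\binom{k+d}{d}.
\]
The space $\Rat=\Rat_d(k,n;q)\cong\F^{Nn}$ consists of the maps $(p_1/q,\ldots,p_n/q)$ with $p_1,\ldots,p_n\in P$. A property holds for \textbf{generic} $f$ if it holds on a dense open subset of $\Rat$. For $y\in(\F^k)^t$ we write $f(y)=(f(y_1),\ldots,f(y_t))$.

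Let $G_s\subseteq(\F^k)^s$ be the open set of tuples $y$ such that $q(y_i)\neq0$ for all $i$ and the $s$ functionals $p\mapsto p(y_i)$ on $P$ are linearly independent. It is nonempty exactly when $s\leq N$. If $d\geq s-1$, then any $s$ distinct points outside the zero set of $q$ form a tuple in $G_s$, by Lagrange interpolation.

\subsubsection*{Hypergraphs}
Let $E\subseteq(\F^n)^t$ be definable. It is \textbf{injective} if no tuple in $E$ has a repeated entry. A set $I$ is \textbf{$E$-independent} if $E\cap I^t=\varnothing$. Put
\[
c_E(S)=|S|n-\dim\proj_SE,\qquad c_E(\varnothing)=0,
\]
with $k$ in place of $n$ for subsets of $(\F^k)^t$. Then $E$ is \textbf{$r$-almost dense}, where $r\in\N$, if $c_E(S)\leq(|S|-1)r$ for every nonempty $S\subseteq[t]$.

For $f\in\Rat$, let $E[f]=\{y\in(\F^k)^t: f(y)\in E\}$. We call a component of $E[f]$ \textbf{nondegenerate} if it meets $G_t$. If $E$ is injective and $d\geq t-1$, then $E[f]\subseteq G_t$, so all components are nondegenerate. Finally, we say that $E$ \textbf{transfers} if, for generic $f\in\Rat$, every definable $E[f]$-independent set has dimension less than $k$. By \cite[Proposition 2.2]{BDT}, this means that for generic $f$ some component $H$ of $E[f]$ has $\dim\proj_iH=k$ for all $i$.

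\subsection{The main result}

For $s\in\N$, define
\[
\delta(s)=\begin{cases}sk&\text{if }d\neq2,\\ \sum_{i=0}^{s-1}\max\{k-i,0\}&\text{if }d=2,\end{cases}
\qquad\qquad \rho(s)=\min\{\delta(s),\,N-t\}.
\]
Both functions are concave.

\begin{theo}\label{theo:main}
Let $E\subseteq(\F^n)^t$ be an irreducible definable set such that
\begin{equation}\label{eq:hyp}
c_E(S)\leq\rho(|S|-1)\qquad\text{for all nonempty }S\subseteq[t].
\end{equation}
Then $E$ transfers. More precisely, for generic $f\in\Rat$, the set $E[f]$ has a nondegenerate component, and each nondegenerate component $H$ has the following properties.
\begin{enumerate}
\item[(a)] If $E$ is $r$-almost dense, then so is $H$.
\item[(b)] If $d\neq2$ or $t\leq2$, then for every nonempty $S\subseteq[t]$,
\[
c_H(S)=\max_{S\subseteq T\subseteq[t]}\bigl(c_E(T)-k|T\setminus S|\bigr).
\]
\end{enumerate}
\end{theo}

For $d\neq2$, condition \eqref{eq:hyp} says just that $E$ is $k$-almost dense and has codimension at most $N-t$. None of the bounds in \eqref{eq:hyp} can be raised:

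\begin{theo}\label{theo:sharp}
Let $\beta\colon[t]\to\N$ be nondecreasing, and suppose that $\beta(s)>\rho(s-1)$ for some $s\in[t]$. Then, for some $n$, there is an injective irreducible definable set $E\subseteq(\F^n)^t$ that does not transfer and satisfies $c_E(S)\leq\beta(|S|)$ for all nonempty $S\subseteq[t]$.
\end{theo}

Taking $\beta(s)=(s-1)r$ answers the first part of Question~\ref{ques}.

\begin{corl}\label{corl:range}
Let $t\geq2$ and $r\in\N$. The following statements are equivalent:
\begin{enumerate}
\item[(i)] for every $n$, every $r$-almost dense irreducible definable set $E\subseteq(\F^n)^t$ transfers;
\item[(ii)] $k\geq r$ and $N>(t-1)(r+1)$, and moreover $2(k-r)\geq t-2$ if $d=2$ and $t\leq k+1$.
\end{enumerate}
The equivalence persists if \textup{(i)} is restricted to injective $E$.
\end{corl}

Since $N\geq kd+1$, the inequalities $k\geq r+1$ and $d\geq t-1$ imply (ii). Hence Theorem~\ref{theo:main} contains both assertions of Theorem~\ref{theo:BDT} (apart from the trivial case $d=0$, $t=1$).

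\subsection{The exact threshold}

For $t\geq2$, let
\[
d_0(k,t)=\begin{cases}2t-2&\text{if }k=1,\\ t&\text{if }k\geq2\text{ and }t\leq3,\\ t-1&\text{if }k\geq2\text{ and }t\geq4.\end{cases}
\]

\begin{theo}\label{theo:iff}
Let $t\geq2$. If $d\geq d_0(k,t)$, then an injective definable set $E\subseteq(\F^n)^t$ transfers if and only if it has a $k$-almost dense component. If $d<d_0(k,t)$, then this equivalence fails for some $n$ and $E$.
\end{theo}

Injectivity is only a normalization here. An arbitrary $E$ can be split according to which entries of its tuples coincide, and deleting the repeated entries from each piece does not change its independent sets. Then $E$ transfers if and only if one of the resulting injective hypergraphs does.

When $d\geq d_0(k,t)$, we shall see that $N\geq(t-1)(k+1)+1$. Outside the case of equality, there is only one component to consider.

\begin{theo}\label{theo:irred}
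Let $t\geq2$ and $d\geq d_0(k,t)$. If $N>(t-1)(k+1)+1$, then for every injective irreducible $k$-almost dense definable set $E\subseteq(\F^n)^t$, the set $E[f]$ is irreducible for generic $f$. If $N=(t-1)(k+1)+1$, then this fails for some $n$ and $E$.
\end{theo}

\section{Preliminaries}

\subsection{Generic points}

Fix an algebraically closed field $\Omega\supseteq\F$ of infinite transcendence degree over $\F$, and allow definable sets to have points with coordinates in $\Omega$. For tuples $u$, $v$ from $\Omega$, let $\dim(u/v)$ be the transcendence degree of $\F(u,v)$ over $\F(v)$, and let $\dim(u)=\dim(u/\varnothing)$. A point $u$ of an irreducible set $V$ defined over $\F$ is a \textbf{generic point} if $\dim(u)=\dim V$. A definable property holds on a dense open subset of $V$ if and only if it holds at one, equivalently every, generic point. Statements about the components of $E[f]$ and the dimensions of their projections are definable in $f$ \cite[\S3.A]{BDT}, so we may check them at a generic point of $\Rat$.

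We use the dimension of fibers theorem in the following form \cite[\S I.8]{Mum}. If $\Phi\colon X\to Y$ is a morphism and $X$ is an irreducible variety, then every component of every nonempty fiber has dimension at least $\dim X-\dim\Phi(X)$, with equality over a dense open subset of $\overline{\Phi(X)}$.

\subsection{Supermodular functions}

Let $V\subseteq(\F^n)^t$ be irreducible with generic point $x$, and let $c=c_V$. Since $c(S)=|S|n-\dim(x_S)$, the function $c$ is nonnegative, nondecreasing, and supermodular, that is,
\[
c(S)+c(T)\leq c(S\cup T)+c(S\cap T).
\]
For $a\in\N^t$, write $a(S)=\sum_{i\in S}a_i$. We say that $a$ \textbf{dominates} $c$ if $c(S)\leq a(S)$ for all $S$. In that case a set $S$ with $c(S)=a(S)$ is called \textbf{tight}. By supermodularity, a union of tight sets is tight.

\begin{lemma}\label{lemma:tight}
Let $a$ dominate $c$, and let $S\subseteq[t]$. By decreasing only coordinates in $S$, one can turn $a$ into a dominating vector for which $S$ lies in a tight set.
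\end{lemma}

\begin{proof}
Decrease coordinates in $S$ by one for as long as domination is preserved. At the end, each $i\in S$ lies in a tight set. Take the union of these sets.
\end{proof}

We also need two classical theorems.

\begin{theo}[Rado \cite{Rado}]\label{theo:Rado}
A finite family of subsets of a vector space has a linearly independent system of representatives if, for every $m$, any $m$ of its members span a subspace of dimension at least $m$.
\end{theo}

\begin{theo}[Frank \cite{Frank}]\label{theo:Frank}
Let $g\leq g'$ be integer-valued functions on the subsets of a finite set, both vanishing at $\varnothing$, with $g$ supermodular and $g'$ submodular. Then there is an integer vector $a$ with $g(S)\leq a(S)\leq g'(S)$ for all $S$.
\end{theo}

\subsection{Interpolation}

Each point of $\F^k$ gives $k+1$ functionals on $P$, namely the value and the first partial derivatives at that point. Let $h(s)$ be the dimension of the span of these functionals at $s$ general points. Equivalently, $N-h(s)$ is the dimension of the space of forms of degree $d$ on $\PP^k$ that are singular at $s$ general points.

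\begin{theo}[Alexander--Hirschowitz \cite{AH}]\label{theo:AH}
If $d\geq3$, then $h(s)=\min\{N,s(k+1)\}$, unless $(k,d,s)$ is one of $(2,4,5)$, $(3,4,9)$, $(4,3,7)$, $(4,4,14)$.
\end{theo}

The theorem is stated in \cite{AH} over an arbitrary infinite field; see \cite{BO1} for an exposition in characteristic zero. The four exceptions do not appear in our results because each misses the expected value by only one. This is classical in characteristic zero, and we include a proof that works in every characteristic.

\begin{lemma}\label{lemma:h}
For all $s\in\N$, we have $h(s)\geq\min\{N-1,\,s+\delta(s)\}$.
\end{lemma}

\begin{proof}
If $d=1$, then $h(s)=N$ for $s\geq1$. If $d=2$ and $s\leq k+1$, take the points to be coordinate points of $\PP^k$. A quadric is singular at them exactly when it omits the corresponding variables, so $h(s)=N-\binom{k+2-s}{2}=s+\delta(s)$. In particular, $h(s)=N$ for $s\geq k+1$. It remains to show that $h(s)\geq N-1$ in the four exceptional cases.

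\emph{The cases $(2,4,5)$ and $(3,4,9)$.} Theorem~\ref{theo:AH} gives $h(s-1)=N-3$ and $h(s+1)=N$. The function $h$ is concave, since rank is submodular. Hence $h(s)\geq N-1$.

\emph{The case $(4,3,7)$.} Let $\mathcal C$ be the $10$-dimensional space of cubics singular at the five coordinate points of $\PP^4$. Its members have the form $x_0\cdots x_4\,Q(1/x_0,\ldots,1/x_4)$, where $Q$ is a quadric through the coordinate points. If such a cubic is singular at two more general points, then $Q$ is singular along a general line. Thus $Q$ is a cone over a conic through five general points of a plane, and is unique up to a scalar.

\emph{The case $(4,4,14)$.} Let $\Pi=\{u=0\}$ be a general hyperplane in $\PP^4$. No nonzero quadric is singular at all five coordinate points, so $\mathcal C$ restricts injectively to $\Pi$. Take general points $p_1,\ldots,p_9\in\Pi$. Let $Q,Q'$ be a basis for the quadrics on $\Pi$ through $p_1,\ldots,p_8$, and let $C,C'$ be a basis for the members of $\mathcal C$ through these points, chosen so that $Q(p_9)=C(p_9)=0$.

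We claim that the surfaces $Q$ and $C|_\Pi$ are transversal at $p_9$. Otherwise, by symmetry, the differential of $C|_\Pi$ is a multiple of that of $Q$ at every $p_i$. For a suitable linear form $\ell$, the cubic $C|_\Pi-\ell Q$ is then singular at $p_1,\ldots,p_4$ and vanishes at $p_5,\ldots,p_9$, so it is zero. As $Q$ is a general member of a $9$-dimensional family, every member of $\PP(\mathcal C|_\Pi)\cong\PP^9$ is reducible. This contradicts Bertini's theorem for the irreducible cubic $x_0(x_1x_2+x_3x_4)+x_1x_2x_3\in\mathcal C$.

Let $W$ be the space of quartics singular at the coordinate points and at $p_1,\ldots,p_8$, so $\dim W\geq70-65=5$. By Theorem~\ref{theo:AH}, the restriction to $\Pi$ maps $W$ into the span of $Q^2,QQ',Q'^2$. Its kernel is spanned by $uC,uC'$. Hence $\dim W=5$, and there are $F_1,F_2\in W$ restricting to $Q'^2$ and $QQ'$. By the claim, the functions $F_2/F_1$, $C/C'$, $uC'/F_1$ have independent differentials at $p_9$. Therefore $F_2/F_1$, $uC/F_1$, $uC'/F_1$ have independent differentials at a general point of $\PP^4$, and being singular at that point imposes at least four conditions on $W$. By semicontinuity, $h(14)\geq69=N-1$.
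\end{proof}

The next lemma is the form in which we use interpolation. In characteristic zero it also follows from the work of Brambilla and Ottaviani on partial interpolation \cite{BO2}.

\begin{lemma}\label{lemma:interp}
Let $t\leq N$, $j\in[t]$, and $a\in\N^t$. Suppose that $a_j=0$ and that $a(S)\leq\rho(|S|)$ for all $S\subseteq[t]\setminus\{j\}$. Then there are $y\in G_t$ and vectors $v_{i,l}\in\F^k$, for $i\in[t]$ and $l\in[a_i]$, such that the functionals $p\mapsto p(y_i)$ and $p\mapsto\partial_{v_{i,l}}p(y_i)$ on $P$ are linearly independent.
\end{lemma}

\begin{proof}
Take a general $y\in G_t$. For $S\subseteq[t]\setminus\{j\}$, let $J_S\subseteq P^*$ be spanned by the values at all $t$ points and the derivatives at the points $y_i$ with $i\in S$. Evaluation at a general point avoids any given proper subspace of $P^*$, so $\dim J_S=\min\{N,\,h(|S|)+t-|S|\}$. Since $|S|\leq t-1$, Lemma~\ref{lemma:h} gives
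\[
\dim J_S/J_\varnothing=\min\{N-t,\,h(|S|)-|S|\}\geq\rho(|S|)\geq a(S).
\]
Apply Theorem~\ref{theo:Rado} in $P^*/J_\varnothing$ to the family consisting of $a_i$ copies of the space of directional derivatives at $y_i$, for each $i$.
\end{proof}

\section{Isolated edges}\label{sec:isolated}

\subsection{Overview}

Whether an irreducible subvariety of a product of projective spaces meets a product of general linear subspaces is decided by the dimensions of its projections; this is a theorem of Castillo, Cid-Ruiz, Li, Monta\~no, and Zhang \cite{CCLMZ}. We need a local statement with the same inequalities, in which the linear subspaces are replaced by arbitrary smooth germs with prescribed tangent spaces. In characteristic zero one can apply Theorem~\ref{theo:Rado} to the tangent space of the subvariety. This fails in positive characteristic: the graph of the Frobenius map projects onto the second factor, but its tangent lines do not. We therefore work with limits of secant directions, taken separately in each factor.

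\subsection{First-order data suffice}

\begin{prop}\label{prop:local}
Let $V\subseteq(\F^n)^t$ be closed and irreducible. Suppose that $a\in\N^t$ dominates $c_V$ and that $[t]$ is tight. Then there are $x\in V$ and linear maps $A_i\colon\F^{a_i}\to\F^n$ with the following property. If $\varphi_i\colon\F^{a_i}\rightharpoonup\F^n$ are rational maps with value $x_i$ and differential $A_i$ at $0$, then $0$ is an isolated point of
\[
Z=\{(z_1,\ldots,z_t):(\varphi_1(z_1),\ldots,\varphi_t(z_t))\in V\}.
\]
\end{prop}

\begin{proof}
Choose $x\in V$ so that, for every nonempty $S\subseteq[t]$, the fiber $V_S=\{x'\in V:x'_i=x_i\text{ for }i\notin S\}$ has the generic dimension. Then
\[
\dim V_S=|S|n-c_V([t])+c_V([t]\setminus S)\leq|S|n-a(S).
\]
In particular, $a_i\leq n$ for all $i$. Consider the graph
\[
\bigl\{\bigl(x',([x'_i-x_i])_{i\in S}\bigr):x'\in V_S\text{ and }x'_i\neq x_i\text{ for all }i\in S\bigr\}\subseteq V_S\times(\PP^{n-1})^S,
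\]
and let $\Gamma_S\subseteq(\PP^{n-1})^S$ be the fiber over $x$ of its closure. This fiber is disjoint from the graph, so it is empty or has smaller dimension than the graph. Hence
\[
\dim\Gamma_S<\sum_{i\in S}(n-a_i).
\]
The $a_i$-dimensional subspaces of $\F^n$ that contain a given line have codimension $n-a_i$ in the Grassmannian (or do not exist, if $a_i=0$). Counting dimensions, we find subspaces $U_i\subseteq\F^n$ with $\dim U_i=a_i$ such that
\begin{equation}\label{eq:avoid}
\Gamma_S\cap\prod_{i\in S}\PP(U_i)=\varnothing\qquad\text{for all nonempty }S\subseteq[t].
\end{equation}
Let $A_i$ be an isomorphism from $\F^{a_i}$ onto $U_i$.

Suppose that $0$ is not isolated in $Z$. Then there is a nonconstant morphism $\gamma=(\gamma_1,\ldots,\gamma_t)$ from a smooth irreducible curve to $Z$ that sends some point $o$ to $0$. Let $\tau$ be a local parameter at $o$, and let $S\neq\varnothing$ be the set of $i$ for which $\gamma_i$ is nonconstant. For $i\in S$, write $\gamma_i=\tau^{m_i}w_i+O(\tau^{m_i+1})$ with $m_i\geq1$ and $w_i\neq0$. Then
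\[
\varphi_i(\gamma_i)-x_i=\tau^{m_i}A_iw_i+O(\tau^{m_i+1}),\qquad A_iw_i\neq0,
\]
while $\varphi_i(\gamma_i)=x_i$ for $i\notin S$. So a punctured neighborhood of $o$ lifts to the graph above, and the limit at $o$ shows that $([A_iw_i])_{i\in S}\in\Gamma_S$. This contradicts \eqref{eq:avoid}.
\end{proof}

\section{Proofs of the main results}\label{sec:proof}

\subsection{The bounds cannot be raised}

\begin{proof}[Proof of Theorem~\ref{theo:sharp}]
Either $\beta(s)>\delta(s-1)$ for some $s$, or $\beta(t)>N-t$, in which case we set $s=t$. In both cases $m=\beta(s)+s-1$ satisfies
\[
m\geq\min\{N,\,s+\delta(s-1)\}.
\]
Let $n=m+t$, let $\pi\colon\F^n\to\F^m$ be a linear surjection, and put
\[
E=\{x:x_1,\ldots,x_t\text{ are linearly independent and }\pi x_1,\ldots,\pi x_s\text{ are linearly dependent}\}.
\]
The $m\times s$ matrices of rank less than $s$ form an irreducible variety of codimension $m-s+1=\beta(s)$, and any $s-1$ columns of such a matrix can be prescribed freely. Hence $E$ is injective and irreducible, with $c_E(S)=\beta(s)$ if $S\supseteq[s]$ and $c_E(S)=0$ otherwise.

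Let $\nu(z)\in\F^N$ be the vector of monomials of degree at most $d$ at $z\in\F^k$. Each $f\in\Rat$ has the form $M\nu/q$ for an $n\times N$ matrix $M$. Let $\Sigma\subseteq\F^N$ be the cone of all linear combinations of $s-1$ vectors of the form $\nu(z)$. We claim that
\[
\dim\Sigma\leq s-1+\delta(s-1).
\]
For $d\neq2$ this is a parameter count. For $d=2$, the cone $\Sigma$ consists of symmetric matrices of order $k+1$ and rank at most $s-1$. These form a variety of dimension $(s-1)(k+1)-\binom{s-1}{2}$ if $s-1\leq k+1$, and of dimension $N$ otherwise, which proves the claim.

Thus, for each $z\in\F^k$, the cone $\Sigma+\F\nu(z)$ has dimension at most $m$. A generic $m\times N$ matrix annihilates no nonzero vector of such a cone, since each line in the cone imposes $m$ conditions. On the other hand, if $y\in E[f]$, then $\nu(y_1),\ldots,\nu(y_s)$ are linearly independent and $\pi M$ annihilates a nonzero vector of their span, which lies in $\Sigma+\F\nu(y_s)$. So for every $z$ we have $z\notin\proj_sE[f]$ for generic $f$. Exchanging the quantifiers \cite[Corollary 3.16]{BDT}, we see that $\proj_sE[f]$ is not dense for generic $f$. Its complement is an $E[f]$-independent set of dimension $k$.
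\end{proof}

\subsection{The incidence variety}

For $s\leq N$ and a closed irreducible set $V\subseteq(\F^n)^s$, let
\[
\X(V)=\{(f,y)\in\Rat\times G_s:f(y)\in V\}.
\]
Sets of this kind are also used in \cite[\S5]{BDT}. The map $(f,y)\mapsto(y,f(y))$ from $\Rat\times G_s$ to $G_s\times(\F^n)^s$ is a surjection of vector bundles over $G_s$. Hence $\X(V)$ is a locally trivial bundle over $G_s\times V$ with fiber $\F^{(N-s)n}$. It is therefore irreducible, and
\begin{equation}\label{eq:dimX}
\dim\X(V)=Nn+sk-c_V([s]).
\end{equation}
Moreover, if $(f,y)$ is a generic point of $\X(V)$, then $y$ is a generic point of $(\F^k)^s$ and $f(y)$ is a generic point of $V$.

\begin{prop}\label{prop:key}
Let $V\subseteq(\F^n)^t$ be closed and irreducible. Suppose that $a\in\N^t$ dominates $c_V$ and satisfies the hypotheses of Lemma~\ref{lemma:interp}. If $(f,y)$ is a generic point of $\X(V)$, then $f$ is a generic point of $\Rat$, and
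\[
\dim(y_S/f)\geq k|S|-a(S)\qquad\text{for all }S\subseteq[t].
\]
\end{prop}

\begin{proof}
Decreasing $a$ preserves the hypotheses of Lemma~\ref{lemma:interp} and strengthens the conclusion. So, by Lemma~\ref{lemma:tight}, we may assume that $[t]$ is tight. Let $y^0\in G_t$ and $v_{i,l}$ be given by Lemma~\ref{lemma:interp}, and let $x$ and $A_i$ be given by Proposition~\ref{prop:local}. Since $q(y^0_i)\neq0$, prescribing the value and some directional derivatives of $p/q$ at $y_i^0$ amounts to prescribing those of $p$. Hence there is $f^0\in\Rat$ such that, for each $i$, the map
\[
\varphi_i(z)=f^0\Bigl(y^0_i+\sum_lz_lv_{i,l}\Bigr)
\]
has value $x_i$ and differential $A_i$ at $0$.

For fixed $i$, the vectors $v_{i,l}$ are linearly independent. Let $\lambda_i\colon\F^k\to\F^{k-a_i}$ be a linear surjection whose kernel is their span, and consider
\[
\Phi\colon\X(V)\to\Rat\times\prod_{i=1}^t\F^{k-a_i},\qquad\Phi(f,y)=(f,\lambda_1y_1,\ldots,\lambda_ty_t).
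\]
By Proposition~\ref{prop:local}, the point $(f^0,y^0)$ is isolated in its fiber. The source of $\Phi$ is irreducible, and by \eqref{eq:dimX} and the tightness of $[t]$, it has the same dimension as the target. So $\Phi$ is dominant. Thus, at a generic point $(f,y)$, the coordinates of $f,\lambda_1y_1,\ldots,\lambda_ty_t$ are algebraically independent over $\F$, and both assertions follow.
\end{proof}

\subsection{Finishing the proof of Theorem~\ref{theo:main}}\label{subsec:finish}

Let $V=\overline E$ and $c=c_E=c_V$. Applied to singletons, \eqref{eq:hyp} gives $t\leq N$ and $c(\{i\})=0$ for all $i$. It also implies that $E$ is $k$-almost dense. Let $(f,y)$ be a generic point of $\X(V)$. Fix a nonempty set $S\subseteq[t]$ and an index $j\in S$.

Suppose that $E$ is $r$-almost dense. For $U\subseteq[t]\setminus\{j\}$, put
\[
g(U)=c(U\cup\{j\}),\qquad g'(U)=\min\{\rho(|U|),\,r|U|\}.
\]
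Then $g\leq g'$, both vanish at $\varnothing$, and $g$ is supermodular. The function $g'$ is submodular, being a concave function of $|U|$. Take $a$ from Theorem~\ref{theo:Frank} and extend it by $a_j=0$. Since $c$ is nonnegative and nondecreasing, $a$ lies in $\N^t$ and dominates $c$. By Proposition~\ref{prop:key}, $f$ is a generic point of $\Rat$ and
\begin{equation}\label{eq:lower}
\dim(y_S/f)\geq k|S|-(|S|-1)r.
\end{equation}

We now pass to components. Let $Y$ be the fiber of $\X(V)$ over $f$; it is nonempty, as $y\in Y$. Every component of $Y$ has dimension at least $\dim\X(V)-Nn$. So if $y'$ is a generic point of such a component over the algebraic closure of $\F(f)$, then $(f,y')$ is a generic point of $\X(V)$. In particular, $f(y')\in E$. Thus $E[f]\cap G_t$ is dense in $Y$, and the nondegenerate components of $E[f]$ have the same generic points as the components of $Y$. It follows that a nondegenerate component exists, and that every nondegenerate component $H$ satisfies
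\[
\dim\proj_SH=\dim(y_S/f).
\]
Now \eqref{eq:lower} gives (a). Taking $r=k$ and $|S|=1$ shows that $E$ transfers.

For (b), note that $\rho(s)=\min\{sk,N-t\}$ for $s<t$ when $d\neq2$ or $t\leq2$. The vector with $j$-th coordinate $0$ and all other coordinates $k$ dominates $c$. Applying Lemma~\ref{lemma:tight} to $S$, we obtain a dominating vector $a$ and a tight set $T\supseteq S$, so that
\[
a(S)=c(T)-k|T\setminus S|.
\]
Applying the lemma again to $[t]$, we obtain a dominating vector $a'\leq a$ with $a'([t])=c([t])\leq N-t$. Then $a'_j=0$ and $a'(U)\leq\rho(|U|)$ for all $U\subseteq[t]\setminus\{j\}$. Proposition~\ref{prop:key} yields $c_H(S)\leq a'(S)\leq c(T)-k|T\setminus S|$.

Conversely, for any $T\supseteq S$, the point $(f,y_T)$ lies in $\X(\overline{\proj_TV})$. By \eqref{eq:dimX},
\[
\dim(y_S/f)\leq\dim(y_T/f)\leq k|T|-c(T),
\]
that is, $c_H(S)\geq c(T)-k|T\setminus S|$. \qed

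\subsection{The range of parameters}

\begin{proof}[Proof of Corollary~\ref{corl:range}]
By Theorems~\ref{theo:main} and~\ref{theo:sharp}, statement (i), with or without injectivity, is equivalent to $sr\leq\rho(s)$ for $0\leq s\leq t-1$. Since $\delta$ is concave and $\delta(0)=0$, this means that
\[
(t-1)r\leq N-t\qquad\text{and}\qquad(t-1)r\leq\delta(t-1).
\]
The first inequality says that $N>(t-1)(r+1)$. The second implies $r\leq k$, and is equivalent to it if $d\neq2$. If $d=2$ and $t\leq k+1$, then $\delta(t-1)=(t-1)k-\binom{t-1}{2}$, and the second inequality says that $2(k-r)\geq t-2$. If $d=2$ and $t>k+1$, then $\delta(t-1)=N-k-1\geq N-t$, and it follows from the first.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:iff}]
First suppose that $d\geq t-1$. The ``only if'' direction then holds by \cite[Proposition 2.6]{BDT}. The ``if'' direction holds for all $n$ and $E$ exactly when Corollary~\ref{corl:range}(ii) holds with $r=k$. We check that this is equivalent to $d\geq d_0(k,t)$.

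For $k=1$, the condition reads $d+1>2(t-1)$. Let $k\geq2$. The condition fails for $(d,t)=(1,2)$ and $(2,3)$, and it holds for $(d,t)=(2,2)$. It also holds whenever $d\geq3$, since counting the powers of single variables and the mixed monomials in the first two variables gives
\[
N\geq1+kd+\binom d2\geq1+d(k+1)>(t-1)(k+1).
\]

Now suppose that $d\leq t-2$. Take $n>(t-1)(k+1)$, and let $E$ consist of the linearly dependent $t$-tuples of distinct vectors in $\F^n$. This set is irreducible of codimension $n-t+1>(t-1)k$, so it is not $k$-almost dense. However, any $f\in\Rat$ maps each line into a linear subspace of dimension at most $d+1<t$. Hence, if $f$ is nonconstant, $E[f]$ contains a dense subset of the irreducible variety of collinear $t$-tuples in $\F^k$. That variety projects onto every factor, so $E$ transfers.
\end{proof}

\subsection{Irreducibility}

We show that the fiber square of $\X(V)$ over $\Rat$ has only one relevant component, as in Jouanolou's proof of Bertini's theorem \cite{Jou}.

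\begin{proof}[Proof of Theorem~\ref{theo:irred}]
Suppose that $N>(t-1)(k+1)+1$. Let $e(m)$ be the least $e$ with $\binom{k+e}{e}\geq m$. We first check that
\begin{equation}\label{eq:e}
d\geq e(t)+e(t+1).
\end{equation}
For $k=1$, both \eqref{eq:e} and our assumption say that $d\geq2t-1$. For $k\geq2$, the right side is at most $2,3,4,4,5$ for $t=2,3,4,5,6$, respectively. For $t\geq7$ it is at most $t-1$, because $e(t+1)\leq\lfloor(t-1)/2\rfloor$. This leaves only $(d,t)=(3,4)$. In that case the assumption forces $k\geq3$, and then $e(4)+e(5)\leq3$.

Let $V=\overline E$, let $f$ be a generic point of $\Rat$, and let $H$, $H'$ be components of $E[f]$, possibly equal. Theorem~\ref{theo:main} applies to $E$, and both components are nondegenerate. Choose generic points $y\in H$ and $y'\in H'$ that are independent over the algebraic closure of $\F(f)$. By \S\ref{subsec:finish}, both $(f,y)$ and $(f,y')$ are generic points of $\X(V)$. Also, $\dim(y_i/f,y')=\dim\proj_iH=k$ for each $i$.

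There is a nonzero polynomial over $\F(y')$ of degree at most $e(t+1)$ that vanishes at $y'_1,\ldots,y'_t$, and it does not vanish at $y_i$. Since $y$ is a generic point of $(\F^k)^t$, there is also a polynomial of degree at most $e(t)$ that vanishes at all the entries of $y$ except $y_i$. Their product vanishes at all the entries of $(y,y')$ except $y_i$. By symmetry and \eqref{eq:e}, we get $(y,y')\in G_{2t}$. Thus $(f,y,y')\in\X(V\times V)$, and it is a generic point of this variety, because
\[
\dim(f,y,y')=Nn+2\bigl(tk-c_V([t])\bigr)=\dim\X(V\times V).
\]
Whether $y$ and $y'$ lie in a common component of $E[f]$ is a definable property of $(f,y,y')$ \cite[Lemma 3.5]{BDT}. It holds when $H=H'$, so it holds at every generic point of $\X(V\times V)$. Therefore $H=H'$ in all cases.

Now suppose that $N=(t-1)(k+1)+1$. Let $n=N+1$, and fix a smooth plane conic $\Gamma\subset\PP^{n-1}$. Let $E$ consist of the linearly independent $t$-tuples in $\F^n$ whose projectivized span meets $\Gamma$. This set is irreducible. Since $t<N$, the span of its generic point meets $\Gamma$ exactly once, so $E$ has codimension $N-t=(t-1)k$. Its proper projections are dense, so $E$ is $k$-almost dense.

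For a generic point $f$ of $\Rat$, the image of $f$ spans a general hyperplane, which meets $\Gamma$ in two points. They are interchanged by an automorphism of $\Omega$ over $\F(f)$, since the variety of hyperplanes with an ordered pair of distinct points on $\Gamma$ is irreducible. By \S\ref{subsec:finish}, $E[f]$ is nonempty and $f$ maps the generic point of any component to a generic point of $E$. So each component singles out one of the two points, and both points occur. Hence $E[f]$ is reducible.
\end{proof}

\section{Strongly minimal structures}\label{sec:sm}

With more independence available, the threshold of Theorem~\ref{theo:iff} holds without any parameterization and without a field. The proof is an analog of the second moment method, in the spirit of the variance argument used by Poonen and Slavov for Bertini's theorem \cite{PS}.

Let $M$ be a sufficiently saturated strongly minimal structure, with the parameters of all the given sets added to the language. Here $\dim$ denotes Morley rank, which is additive on tuples \cite[Chapter 6]{Marker}. Let $B$ be a definable set of Morley degree $1$, and let $(X_b)_{b\in B}$ be a definable family of subsets of $M^n$. For $0\leq k\leq n$, call the family \textbf{$s$-wise independent of dimension $k$} if, for any $l\leq s$ distinct points of $M^n$, the set of all $b$ for which $X_b$ contains them is nonempty and has dimension $\dim B-l(n-k)$.

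\begin{theo}\label{theo:sm}
Let $t\geq2$, let $E\subseteq(M^n)^t$ be injective and definable, and let $(X_b)_{b\in B}$ be $(2t-1)$-wise independent of dimension $k$. If $b\in B$ and $\dim(b)=\dim B$, then $\dim X_b=k$ and the following statements are equivalent:
\begin{enumerate}
\item[(i)] every definable $E$-independent set $I\subseteq X_b$ satisfies $\dim(X_b\setminus I)=k$;
\item[(ii)] some $x\in E$ satisfies $\dim(x_S)\geq|S|n-(|S|-1)k$ for all nonempty $S\subseteq[t]$.
\end{enumerate}
\end{theo}

If $X_b$ has Morley degree $1$, then (i) says that $\dim I<k$. Over a field, (ii) says that $E$ has a $k$-almost dense component. For example, the theorem applies to the common zero set of $n-k$ generic polynomials of degree at least $2t-2$ in $n$ variables.

\begin{proof}
If $z$ is a tuple of $l\leq2t-1$ distinct points of $X_{b'}$, where $b'\in B$, then
\begin{equation}\label{eq:count}
\dim(b',z)\leq\dim(z)+\dim B-l(n-k),
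\end{equation}
and for each such $z$ equality holds for some $b'$. We first observe that for a single point $z\in X_{b'}$,
\begin{equation}\label{eq:single}
\dim(b',z)\geq\dim B+k\quad\Longrightarrow\quad\dim(b')=\dim B\ \text{ and }\ \dim(z/b')=k.
\end{equation}
Indeed, \eqref{eq:count} gives $\dim(b',z)=\dim B+k$, so it suffices to show that $\dim(b')\geq\dim B$. This is clear if $z\in\acl(b')$. Otherwise, let $z'\neq z$ be an independent copy of $z$ over $b'$. Then $2\dim(b',z)-\dim(b')=\dim(b',z,z')\leq\dim B+2k$, as required. Since $B$ has a unique generic type, \eqref{eq:count} and \eqref{eq:single} show that $\dim X_b=k$.

Assume (i). Then $X_b$ is not independent, even after the removal of any definable set of dimension less than $k$. By saturation, there is $x\in E\cap X_b^t$ with $\dim(x_i/b)=k$ for all $i$. For nonempty $S$, \eqref{eq:count} gives $\dim B+k\leq\dim(b,x_S)\leq\dim(x_S)+\dim B-|S|(n-k)$, which is (ii).

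Assume (ii), and choose $b'$ with $x\in X_{b'}^t$ and $\dim(b',x)=\dim(x)+\dim B-t(n-k)$. Fix $j\in[t]$. Let $x'$ be an independent copy of $x$ over $\acl(b',x_j)$, and let $T=\{i:x_i\in\acl(b',x_j)\}$, so $j\in T$. Then $x'_T=x_T$, and $(x,x')$ has exactly $2t-|T|$ distinct entries. Moreover, $\dim(x,x')\leq2\dim(x)-\dim(x_T)$. By \eqref{eq:count},
\[
2\dim(b',x)-\dim(b',x_j)=\dim(b',x,x')\leq2\dim(x)-\dim(x_T)+\dim B-(2t-|T|)(n-k).
\]
It follows that $\dim(b',x_j)\geq\dim B+\dim(x_T)-|T|(n-k)\geq\dim B+k$. By \eqref{eq:single}, $b'$ is generic, so we may assume that $b'=b$, and $\dim(x_j/b)=k$ for all $j$.

Finally, let $I\subseteq X_b$ be definable with $\dim(X_b\setminus I)<k$. We may take $x$ independent over $b$ from the parameters of $I$. Then $x\in E\cap I^t$, so $I$ is not independent.
\end{proof}

\section{Further directions}

Condition \eqref{eq:hyp} is the best possible bound on the codimensions of the projections. Nevertheless, when $d<d_0(k,t)$, an individual hypergraph that violates it may still transfer, as the collinear example in the proof of Theorem~\ref{theo:iff} shows. It would be interesting to find a geometric description of the hypergraphs that transfer in this range. We have also not determined the exact dimensions of the projections of $E[f]$ for $d=2$ and $t\geq3$. The measure-theoretic problems over the reals and over finite fields raised in \cite[\S6]{BDT} are not addressed here.

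\end{document}
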